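# A short proof of the completeness of root functions for operator-differential expressions with irregular boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buterin proved that the root functions of $\ell y=((I+K)y^{(n)}+Cy)^{(m)}$, with irregular semi-separated boundary conditions, are complete in $L^2(0,1)$ if the Volterra kernel $K$ is continuous and vanishes on the diagonal. His proof is a reduction to Khromov's theory of finite-rank perturbations of Volterra operators. We give a direct proof from one elementary weighted estimate and the Phragmén–Lindelöf principle. It works for every bounded measurable kernel.

## 1. The theorem and its history

Let $m,n\ge0$ be integers and $N=m+n$. Functions are complex-valued, and function spaces are on $(0,1)$ unless stated otherwise. Let $K(x,t)$ be a bounded measurable kernel, let $u_0,\dots,u_{n-1}\in L^1$, and put
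$$
Kv(x)=\int_0^xK(x,t)v(t)\,dt,\qquad Cy=\sum_{\nu<n}y^{(\nu)}(0)\,u_\nu .
$$
Let $\mathcal D$ be the set of $y\in W^{n,1}$ such that $(I+K)y^{(n)}+Cy\in W^{m,1}$. For $y\in\mathcal D$ define
$$
y^{\langle k\rangle}=y^{(k)}\quad(0\le k<n),\qquad
y^{\langle k\rangle}=\big((I+K)y^{(n)}+Cy\big)^{(k-n)}\quad(n\le k\le N),
$$
and $\ell y=y^{\langle N\rangle}$. We impose $N-d$ linearly independent conditions
$$
\sum_{k<N}\alpha_{ik}\,y^{\langle k\rangle}(0)=0,\qquad i=1,\dots,N-d, \tag{1}
$$
and $d$ conditions
$$
U_j(y):=y^{\langle\sigma_j\rangle}(1)+\int_0^1y^{\langle\sigma_j\rangle}\,d\Phi_j+\sum_{k<N}\gamma_{jk}\,y^{\langle k\rangle}(0)=0,\qquad j=1,\dots,d. \tag{2}
$$
Here $0\le\sigma_1<\dots<\sigma_d<N$, and each $\Phi_j$ has bounded variation and is continuous at $1$.

The *root functions* (eigenfunctions and associated functions) are the nonzero members of finite chains $y_0=0,y_1,y_2,\dots$ in $\mathcal D$ that satisfy (1), (2) and $(\ell-\lambda_0)y_k=y_{k-1}$ for some $\lambda_0\in\mathbb C$.

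**Theorem.** *If $0<d<N/2$, the root functions are complete in $L^p(0,1)$ for every $1\le p<\infty$.*

### Previous results

For ordinary differential operators with irregular separated boundary conditions, completeness was announced by Keldysh [4] in 1951. Shkalikov [8] proved it for summable coefficients in 1976. Freiling [3] treated irregular conditions that depend on $\lambda$. Khromov studied generating functions of Volterra operators [5] and extended Shkalikov's theorem to finite-rank perturbations of such operators [6].

The best previous result for the problem above is Buterin's [1, Theorem 1], in which $l=N-d$. It is the case $p=2$ of the Theorem under three further assumptions: $K$ is continuous, $K(x,x)\equiv0$, and the $\Phi_j$ are continuous at $0$. It implies Shkalikov's theorem and a completeness theorem for operators with distribution coefficients [1, §9].

The only proof I know is the one in [1]. It inverts the operator, finds the asymptotics of the Volterra and finite-rank parts of the inverse, and applies Theorem 4.6 of Khromov's memoir [6]. The main difficulty lies in that theorem. As explained in [1, §2.2], it rests on two others: a criterion for completeness in terms of generating systems [6, Theorem 4.3], and a theorem that supplies such systems [6, Theorem 4.4].

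### What is new

The proof below replaces both the reduction and the theory behind it. It uses no asymptotic formulas for solutions, for the characteristic determinant, or for the Green function. Apart from basic analysis, it needs only two textbook facts [7, Chapter I].

* **(F1)** If a function is holomorphic of order less than $1$ in a half-plane, continuous up to the boundary, and bounded by $A$ on the boundary, then it is bounded by $A$ throughout (Phragmén–Lindelöf).
* **(F2)** If a quotient of entire functions of order at most $\alpha$ is entire, it has order at most $\alpha$.

The three further assumptions of [1] are never used, so the result is also stronger.

The idea is as follows. Put
$$
c_k=\cos(\pi k/N),\qquad \Gamma_r=\{\lambda=(-1)^{r-1}\rho^N:\ \rho>0\}.
$$
For $\lambda\in\Gamma_r$, no exponential solution of $y^{(N)}=\lambda y$ has a growth rate strictly between $c_{r+1}\rho$ and $c_{r-1}\rho$. We divide $y$ by a weight $e^{\phi}$ with $\phi'$ in this gap. If the weight increases rapidly, then $K$, $C$ and the nonlocal terms in (2) become negligible, because they depend only on values further to the left. A linear $\phi$ gives an estimate for the boundary value problem (Lemma 3). A $\phi$ with one corner gives a uniqueness statement (Lemma 4). Duality connects the two.

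Several ingredients have earlier sources. Applying Phragmén–Lindelöf to an annihilator of the root functions is Keldysh's scheme. Comparing growth on different rays, as in Lemmas 1 and 4, is a form of Shkalikov's use of the trigonometric convexity of the indicator [8]. The passage from the boundary value problem to its Volterra part is in the spirit of [6]. Lemma 2 combines a Carleman-type weight with the standard estimate for an exponential dichotomy [2].

**Conventions.** The hypothesis on $d$ gives $N\ge3$ and $c_d>0$. We always write $\rho=|\lambda|^{1/N}$. The letter $A$ denotes constants independent of $x$ and $\rho$, and $o(1)$ refers to $\rho\to\infty$. In statements about all $y\in\mathcal D$, both are independent of $y$.

## 2. Preliminaries

Let $Jv(x)=\int_0^xv$. By the Neumann series, $(I+K)^{-1}=I+R$, where $R$ is a Volterra operator with a bounded kernel, say $|R(x,t)|\le A_0$. Thus
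$$
y^{(n)}=(I+R)\big(y^{\langle n\rangle}-Cy\big). \tag{3}
$$
To recover $y$ from $\ell y$, we integrate $m$ times, apply (3), and integrate $n$ times. Hence the *Cauchy data* $(y^{\langle k\rangle}(0))_{k<N}\in\mathbb C^N$ and the function $\ell y\in L^1$ can be prescribed arbitrarily and determine $y$. The same steps give, for $0<b\le1$,
$$
\|y\|_{L^\infty(0,b)}+\sum_{k<N}\max_{[0,b]}|y^{\langle k\rangle}|
\le A\Big(\sum_{k<N}|y^{\langle k\rangle}(0)|+\|\ell y\|_{L^1(0,b)}\Big). \tag{4}
$$
The bracket on the right, with $b=1$, is a norm that makes $\mathcal D$ a Banach space. The $U_j$ are continuous in this norm.

The solution of $\ell y=h$ with zero Cauchy data is $Mh$, where $M=J^n(I+R)J^m$. Pointwise,
$$
|Mh|\le (J^N+A_0J^{N+1})|h|\le(1+A_0)J^N|h|,
$$
so $\|M^{k+1}h\|_{\mathcal D}=\|M^kh\|_1\le(1+A_0)^k\|h\|_1/(Nk)!$. Therefore
$$
S_\lambda=\sum_{k\ge0}\lambda^kM^{k+1}:\ L^1\to\mathcal D
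$$
is an entire operator function of order at most $1/N$. The function $S_\lambda h$ has zero Cauchy data and satisfies $(\ell-\lambda)S_\lambda h=h$.

**Lemma 1.** *Let $F$ be an entire function of order at most $1/N$ with values in a Banach space, and let $s\ge0$. If $\|F(\lambda)\|=O(e^{s\rho})$ on one ray from the origin, then $\|F(\lambda)\|=O(e^{s\rho/c_1})$ in the whole plane. If $F\to0$ along a ray, then $F\equiv0$.*

*Proof.* After a rotation, $\|F(\lambda)\|\le Ae^{s\rho}$ for $\lambda\le0$. For a linear functional $\xi$ of norm one, consider
$$
\xi(F(w^2))\exp(-sw^{2/N}/c_1),\qquad \operatorname{Re}w\ge0.
$$
This function has order at most $2/N<1$. It is bounded by $A$ on the imaginary axis, where $\operatorname{Re}w^{2/N}=c_1|w|^{2/N}$. Now (F1) gives the first claim. The second follows from the case $s=0$ and Liouville's theorem. ∎

## 3. The weighted estimate

Fix $r\in\{1,\dots,N-1\}$ and put $\varepsilon=(-1)^{r-1}$. On Euclidean $\mathbb C^N$ consider the unitary map
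$$
\Omega(v_0,\dots,v_{N-1})=(v_1,\dots,v_{N-1},\varepsilon v_0).
$$
Its eigenvalues are $\omega=e^{i\pi k/N}$ with $-N<k\le N$ and $k\equiv r-1\pmod 2$. The corresponding eigenvectors are $(1,\omega,\dots,\omega^{N-1})$.

The $r$ eigenvalues with $|k|\le r-1$ have real part at least $c_{r-1}$. The other $N-r$ have real part at most $c_{r+1}$. Let $P$ and $Q=I-P$ be the orthogonal spectral projections for the first and the second group.

**Lemma 2.** *Fix $b\in(0,1]$ and $\delta>0$. For each large $\lambda\in\Gamma_r$, let $\phi$ be a continuous piecewise linear function on $[0,b]$ with*
$$
\phi(0)=0,\qquad \phi'\ge\log\rho,\qquad c_{r+1}+\delta\le\phi'/\rho\le c_{r-1}-\delta. \tag{5}
$$
*For $y\in\mathcal D$ put*
$$
h=(\ell-\lambda)y,\qquad Y=(\rho^{-k}y^{\langle k\rangle})_{k=0}^{N-1},\qquad W=e^{-\phi}Y,\qquad \|W\|=\max_{[0,b]}|W|.
$$
*Then $|y|\le Ae^{\phi}\|W\|$ a.e. on $(0,b)$, and*
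$$
|PW(0)|+|QW(b)|\le E,\qquad \|W\|\le|W(0)|+|W(b)|+E, \tag{6}
$$
*where $E=o(1)\|W\|+A\rho^{1-N}\|h\|_1$.*

*Proof.* We have $y=Y_0$ if $n\ge1$, and $y=(I+R)Y_0$ if $n=0$. Since $\phi$ increases, the bound for $y$ follows.

Put $G=Y'-\rho\Omega Y$. By (3), all components of $G$ vanish except the following:

* if $m,n\ge1$: $\ G_{n-1}=\rho RY_n-\rho^{1-n}(I+R)Cy$ and $G_{N-1}=\rho^{1-N}h$;
* if $m=0$: $\ G_{N-1}=\varepsilon\rho RY_0+\rho^{1-N}(I+R)(h-Cy)$;
* if $n=0$: $\ G_{N-1}=\varepsilon\rho RY_0+\rho^{1-N}h$.

Also $\rho^{1-n}|y^{(\nu)}(0)|\le|Y(0)|\le\|W\|$ for $\nu<n$. So in every case
$$
|G|\le A_0\rho\,J|Y|+q\,\|W\|+\rho^{1-N}(|h|+|Rh|),\qquad q:=\sum_{\nu<n}|(I+R)u_\nu|\in L^1 .
$$
From $\phi'\ge\log\rho$ we get $e^{-\phi(t)}\le\rho^{-t}$ and $e^{-\phi}J|Y|\le\|W\|/\log\rho$. Hence, for $0\le x\le b$,
$$
\int_0^be^{-\delta\rho|x-t|}e^{-\phi(t)}|G(t)|\,dt
\le\Big(\frac{2A_0}{\delta\log\rho}+\int_0^1\rho^{-t}q(t)\,dt\Big)\|W\|+A\rho^{1-N}\|h\|_1=:E_0.
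$$
The coefficient of $\|W\|$ is $o(1)$ by dominated convergence.

Variation of constants gives, for any $x_0\in[0,b]$,
$$
W(x)=T(x,x_0)W(x_0)+\int_{x_0}^xT(x,t)\,e^{-\phi(t)}G(t)\,dt,\qquad
T(x,t)=e^{\phi(t)-\phi(x)}e^{\rho(x-t)\Omega}.
$$
By the last condition in (5), the norm of $QT(x,t)$ for $t\le x$ and the norm of $PT(x,t)$ for $t\ge x$ are at most $e^{-\delta\rho|x-t|}$. Apply $Q$ with $x_0=0$, and $P$ with $x_0=b$:
$$
|QW(x)|\le e^{-\delta\rho x}|W(0)|+E_0,\qquad |PW(x)|\le e^{-\delta\rho(b-x)}|W(b)|+E_0 .
$$
This gives (6) with $E=2E_0+2e^{-\delta\rho b}\|W\|$. ∎

## 4. Two choices of weight

**Lemma 3.** *For all large $\lambda\in\Gamma_d$ and all $y\in\mathcal D$ satisfying (1),*
$$
|y(x)|\le Ae^{c_d\rho x}\Big(\|(\ell-\lambda)y\|_1+e^{-c_d\rho}\sum_j|U_j(y)|\Big)\quad\text{a.e. on }(0,1).
$$

*Proof.* Call the bracket $X$. Apply Lemma 2 with $r=d$, $b=1$ and $\phi(x)=c_d\rho x$. This weight satisfies (5) for a small $\delta$, since $c_d>0$ and $c_{d+1}<c_d<c_{d-1}$. It suffices to prove $\|W\|\le AX$.

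By Gaussian elimination, the conditions (1) express $y^{\langle s_i\rangle}(0)$, for $N-d$ distinct indices $s_i$, through the $y^{\langle k\rangle}(0)$ with $k<s_i$. Hence
$$
|W_{s_i}(0)|\le A\rho^{-1}\|W\|. \tag{7}
$$
The definition of $U_j$ gives
$$
\rho^{-\sigma_j}e^{-c_d\rho}U_j(y)=W_{\sigma_j}(1)+\int_0^1e^{-c_d\rho(1-t)}W_{\sigma_j}(t)\,d\Phi_j(t)+e^{-c_d\rho}\sum_{k<N}\gamma_{jk}\rho^{k-\sigma_j}W_k(0).
$$
The measure $d\Phi_j$ has no atom at $1$, so dominated convergence yields
$$
|W_{\sigma_j}(1)|\le X+o(1)\|W\|. \tag{8}
$$

The eigenvalues belonging to $P$ have the form $\omega_0,\omega_0\zeta,\dots,\omega_0\zeta^{d-1}$, where $\zeta=e^{2\pi i/N}$. So if $Qv=0$, then $v_k=\omega_0^k\,g(\zeta^k)$ for a polynomial $g$ of degree less than $d$. If $d$ coordinates of such a $v$ vanish, then $g=0$ and $v=0$. In the same way, if $Pv=0$ and $N-d$ coordinates of $v$ vanish, then $v=0$. Thus both brackets below are norms on $\mathbb C^N$, and
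$$
|v|\le A\Big(|Pv|+\sum_i|v_{s_i}|\Big),\qquad |v|\le A\Big(|Qv|+\sum_j|v_{\sigma_j}|\Big).
$$

Apply the first inequality to $W(0)$ and the second to $W(1)$. With (7), (8) and the first part of (6), they give
$$
|W(0)|+|W(1)|\le AX+o(1)\|W\|.
$$
The second part of (6) now gives $\|W\|\le AX+o(1)\|W\|$, and the last term can be absorbed. ∎

**Lemma 4.** *Let $h\in L^1$ and $z(\lambda)=S_\lambda h$. Suppose that for some $r\in\{1,\dots,N-1\}$, $b\in(0,1]$ and $0<\kappa<c_{r-1}$,*
$$
\|z(\lambda)\|_{L^\infty(0,b)}=O(e^{\kappa b\rho})\quad\text{on }\Gamma_r. \tag{9}
$$
*Then $h=0$ a.e. on some interval $(0,\eta)$ with $\eta>0$.*

*Proof.* We first improve (9) on a shorter interval. Choose $\beta$ and $b'\in(0,b)$ such that
$$
\max(\kappa,c_{r+1})<\beta<c_{r-1},\qquad \beta(b-b')>\kappa b.
$$
Let $\theta$ be any nonnegative number in $(c_{r+1},c_{r-1})$. Define $\phi$ by
$$
\phi(0)=0,\qquad \phi'=\theta\rho+\log\rho\ \text{ on }(0,b'),\qquad \phi'=\beta\rho\ \text{ on }(b',b).
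$$
Then (5) holds for a small $\delta$ and all large $\rho$. Apply Lemma 2 to $y=z(\lambda)$. We have $W(0)=0$. By (4) and (9),
$$
|W(b)|\le Ae^{-\phi(b)}\|\lambda z+h\|_{L^1(0,b)}=O\big(\rho^Ne^{(\kappa b-\beta(b-b'))\rho}\big),
$$
which is exponentially small. So (6) gives $\|W\|=O(\rho^{1-N})$. Since $e^{\phi(b')}\le\rho e^{\theta b'\rho}$ and $N\ge3$, we obtain
$$
\|z(\lambda)\|_{L^\infty(0,b')}=o(e^{\theta b'\rho})\quad\text{on }\Gamma_r. \tag{10}
$$

We now use downward induction on $r$, regarding $z$ as an entire function with values in $L^\infty(0,b')$.

If $c_{r+1}<0$, which includes the case $r=N-1$, take $\theta=0$. By (10) and Lemma 1, $z(\lambda)=0$ on $(0,b')$ for all $\lambda$. Since $K$ is a Volterra operator, $h=(\ell-\lambda)z(\lambda)=0$ on $(0,b')$.

If $c_{r+1}\ge0$, note that $c_1c_r=\tfrac12(c_{r+1}+c_{r-1})$. So we may take $\theta$ with $c_{r+1}<\theta<c_1c_r$. By (10) and Lemma 1,
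$$
\|z(\lambda)\|_{L^\infty(0,b')}=O(e^{(\theta/c_1)b'\rho})
$$
in the whole plane, and $0<\theta/c_1<c_r$. This is hypothesis (9) with $(r+1,b',\theta/c_1)$ in place of $(r,b,\kappa)$, so the induction hypothesis applies. ∎

## 5. Proof of the Theorem

The root functions are bounded, by (4). Let $f\in L^1$ satisfy $\int_0^1fy=0$ for every root function $y$. By the Hahn–Banach theorem, it suffices to prove that $f=0$. Suppose not, and let $a\in(0,1]$ be the least number such that $f=0$ a.e. on $(a,1)$.

**Step 1: solutions of the homogeneous equation.** Let $g_1,\dots,g_d$ be a basis of the solutions of $\ell g=0$ that satisfy (1). The functions
$$
y_k(\lambda)=g_k+\lambda S_\lambda g_k
$$
solve $\ell y=\lambda y$ and have the same Cauchy data as the $g_k$. Hence they are linearly independent and satisfy (1). As $\mathcal D$-valued functions of $\lambda$, they are entire of order at most $1/N$.

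By Lemma 3, the matrix $\Delta(\lambda)=(U_j(y_k(\lambda)))_{j,k=1}^d$ has trivial kernel for large $\lambda\in\Gamma_d$. Therefore the functions $\psi_j=\sum_k(\Delta^{-1})_{kj}\,y_k$ are meromorphic in $\lambda$. They satisfy (1) and
$$
(\ell-\lambda)\psi_j(\lambda)=0,\qquad U_i(\psi_j(\lambda))=\delta_{ij}.
$$

At a pole $\lambda_0$, write $\psi_j=\sum_k w_k(\lambda-\lambda_0)^k$. Comparing coefficients shows that each $w_k$ satisfies (1), that $(\ell-\lambda_0)w_k=w_{k-1}$, and that $U_i(w_k)=0$ for $k<0$. So the nonzero $w_k$ with $k<0$ are root functions. It follows that
$$
F_j(\lambda)=\int_0^1f\,\psi_j(\lambda)\,dx
$$
is entire. Both $F_j\det\Delta$ and $\det\Delta$ have order at most $1/N$, and by (F2) so does $F_j$.

For large $\lambda\in\Gamma_d$, Lemma 3 gives $|\psi_j(\lambda)(x)|\le Ae^{-c_d\rho(1-x)}$. Hence $F_j\to0$ along $\Gamma_d$, and $F_j\equiv0$ by Lemma 1.

**Step 2: a bound for the Cauchy problem.** Let $h\in L^1$ and let $\lambda\in\Gamma_d$ be large. The function
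$$
y=S_\lambda h-\sum_jU_j(S_\lambda h)\,\psi_j(\lambda)
$$
satisfies (1), (2) and $(\ell-\lambda)y=h$. By Step 1 and Lemma 3,
$$
\Big|\int_0^af\,S_\lambda h\,dx\Big|=\Big|\int_0^afy\,dx\Big|\le Ae^{c_da\rho}\|f\|_1\|h\|_1, \tag{11}
$$
with $A$ independent of $h$.

**Step 3: transposition.** For $0<t<x<a$ put
$$
\tilde f(x)=f(a-x),\qquad \tilde R(x,t)=R(a-t,a-x),
$$
and extend both by zero to $x\ge a$. Consider the pairing $[u,v]=\int_0^au(x)v(a-x)\,dx$. Fubini's theorem gives $[Ju,v]=[u,Jv]$ and $[Ru,v]=[u,\tilde Rv]$. Hence the transpose of $M$ is
$$
\tilde M=J^m(I+\tilde R)J^n.
$$
This is the operator $M$ of §2 for the expression $\tilde\ell z=((I+\tilde R)^{-1}z^{(m)})^{(n)}$. That expression is of the same type as $\ell$, with $m$ and $n$ interchanged and $C=0$. Let $\tilde S_\lambda=\sum_{k\ge0}\lambda^k\tilde M^{k+1}$. Then
$$
\int_0^af\,S_\lambda h\,dx=[S_\lambda h,\tilde f]=[h,\tilde S_\lambda\tilde f].
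$$
Since $h\in L^1$ is arbitrary, (11) gives
$$
\|\tilde S_\lambda\tilde f\|_{L^\infty(0,a)}=O(e^{c_da\rho})\quad\text{on }\Gamma_d .
$$
Apply Lemma 4 to $\tilde\ell$ with $r=d$, $b=a$ and $\kappa=c_d$. It shows that $\tilde f=0$ a.e. near $0$. Thus $f=0$ a.e. on a left neighbourhood of $a$, contrary to the choice of $a$. ∎
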